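\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nem}[2]{N^{1,p}(#1;#2)}
\newcommand{\hY}{\widehat Y}
\newcommand{\tX}{\widetilde X}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}
\title[Stability and minimizers in homotopy classes]{Stability and energy minimizers in homotopy classes of Newtonian maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the compact locally convex targets for which $p$-quasihomotopy classes of Newtonian maps are stable under convergence with bounded energy, and those for which every class contains an energy minimizer. Both answers are chain conditions on centralizers in the fundamental group. Both conditions can fail: for $1<p<2$ we find a class of maps from the Euclidean disc to a finite nonpositively curved square complex that contains no minimizer.
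\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard way of finding a good representative of a homotopy class is to minimize an energy in it. For nonpositively curved targets this goes back to Eells and Sampson \cite{ES}. The theory was extended to singular targets by Gromov and Schoen \cite{GS} and Korevaar and Schoen \cite{KS}, and to singular domains by Jost \cite{Jo}. White \cite{Wh} treated general manifold targets by prescribing the homotopy class on a skeleton.

Sobolev maps on a metric measure space are in general only quasicontinuous, and Soultanis \cite{S1} introduced $p$-quasihomotopy for such maps. He proved that an $L^p$-limit of maps of bounded energy stays in a given class, provided that the homotopies have bounded average length \cite[Corollary 6.1]{S1}. He left open whether this proviso can be removed, and whether every class contains a minimizer. In \cite{S2} he obtained stability and minimizers when the fundamental group of the target is Noetherian or torsion free hyperbolic. This is the strongest earlier result we know of. Here we show that both questions have a negative answer in general, and we determine for each of them the targets for which the answer is positive.

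\subsection{Main results}
Throughout, $1<p<\infty$. The domain $(X,d,\mu)$ is a compact \emph{$p$-Poincar\'e space}: it has more than one point, $\mu$ is doubling, and a weak $(1,p)$-Poincar\'e inequality holds. The target $Y$ is a compact geodesic space which is locally convex in the sense of Busemann, for instance locally CAT(0). We put $\Gamma=\pi_1(Y)$.

Two maps $u,v\in\Nem XY$ are \emph{$p$-quasihomotopic} if there is a map $H:X\times[0,1]\to Y$ that restricts to a continuous homotopy between them outside open subsets of $X$ of arbitrarily small $p$-capacity. The class of $v$ is denoted by $[v]_p$. We write
\[
E(u)=\int_Xg_u^p\ud\mu,\qquad L(v,u)=\inf_H\|l_H\|_{L^p(X)} .
\]
Here $g_u$ is the minimal $p$-weak upper gradient, $H$ ranges over the locally geodesic $p$-quasihomotopies from $v$ to $u$, and $l_H(x)$ is the length of $H(x,\cdot)$.

\begin{definition}
For a sequence $(a_k)_{k\ge1}$ in $\Gamma$ let $C_k$ be the centralizer of $\{a_1,\dots,a_k\}$, and let $C_0=\Gamma$. We say that $\Gamma$ satisfies
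\begin{itemize}
\item[(M)] if, for every sequence, $C_{k+1}=C_k$ for all large $k$;
\item[(VM)] if, for every sequence, $[C_k:C_{k+1}]<\infty$ for all large $k$.
\end{itemize}
\end{definition}

Condition (M) is the classical minimal condition on centralizers, and (VM) is its virtual version. Noetherian groups, torsion free hyperbolic groups and linear groups satisfy (M).

All our counterexamples are defined on a space $\D_p$. For $p<2$ this is the closed unit disc of the plane with Lebesgue measure. For $p\ge2$ it is the same disc with a Muckenhoupt weight, given in Subsection \ref{disc}.

\begin{theorem}\label{stability}
The following conditions on $Y$ are equivalent.
\begin{itemize}
\item[(i)] $\Gamma$ satisfies {\rm(M)}.
\item[(ii)] For all $p$, $X$, $v\in\Nem XY$ and $M<\infty$, the function $L(v,\cdot)$ is bounded on $\{u\in[v]_p:E(u)\le M\}$.
\item[(iii)] For all $p$, $X$, $v\in\Nem XY$ and $M<\infty$, the set $\{u\in[v]_p:E(u)\le M\}$ is compact in $L^p(X;Y)$.
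\end{itemize}
If {\rm(M)} fails, then for every $p$ some class in $\Nem{\D_p}Y$ is not closed, even in the norm topology of $\Nem{\D_p}{\ell^\infty(Y)}$.
\end{theorem}

Minimizers exist under a weaker assumption.

\begin{theorem}\label{minimizers}
The following conditions on $Y$ are equivalent.
\begin{itemize}
\item[(i)] $\Gamma$ satisfies {\rm(VM)}.
\item[(ii)] For all $p$ and $X$, every $p$-quasihomotopy class in $\Nem XY$ contains a minimizer of $E$.
\end{itemize}
If {\rm(VM)} fails, then for every $p$ some class in $\Nem{\D_p}Y$ contains no minimizer.
\end{theorem}

The two conditions are different, and neither follows from nonpositive curvature.

\begin{theorem}\label{examples}
\begin{itemize}
\item[(a)] There is a locally {\rm CAT(0)} square complex $Y$ with one vertex and $14$ squares whose fundamental group fails {\rm(VM)}. Thus, for every $p$, some class in $\Nem{\D_p}Y$ contains no minimizer.
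\item[(b)] There is a compact locally {\rm CAT(0)} space whose fundamental group satisfies {\rm(VM)} but not {\rm(M)}.
\end{itemize}
\end{theorem}

We also have two results on manifolds. The first shows that the weight on $\D_p$ cannot be omitted when $p\ge2$.

\begin{proposition}\label{domain}
If $X$ is a compact Riemannian manifold, possibly with boundary, and $p\ge2$, then the conclusions of Theorem \ref{stability}(ii) and (iii) hold for every $Y$.
\end{proposition}

\begin{proposition}\label{target}
If $Y$ is a closed Riemannian manifold of nonpositive sectional curvature, then {\rm(M)} and {\rm(VM)} are equivalent. If the metric is real analytic, both hold.
\end{proposition}

The use of generic loops in place of a homomorphism of fundamental groups is due to Soultanis \cite{S2}. His stability theorem \cite[Theorem 1.4]{S2} assumes a ``subconjugacy'' property, which for the diagonal of $\Gamma\times\Gamma$ can be derived from (M). So the implication (i)$\Rightarrow$(iii) of Theorem \ref{stability} can also be obtained from his work. What is new in that theorem is the bound (ii) and the necessity of (M). Theorem \ref{minimizers} needs a different method, since it produces minimizers in classes that are not closed.

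\subsection*{Outline}
The remaining two subsections of the introduction collect the results we use. Section 2 describes a $p$-quasihomotopy class by means of equivariant maps. Section 3 proves that (M) and (VM) are sufficient, and contains the proof of Proposition \ref{domain}. Section 4 proves that they are necessary. Theorem \ref{examples} and Proposition \ref{target} are proved in Section 5.

\subsubsection*{Notation and convention}
We write $E(u;A)=\int_Ag_u^p\ud\mu$, and $C(S)$ for the centralizer of $S\subset\Gamma$. Curves in $X$ are rectifiable, and $\beta\gamma$ means $\beta$ followed by $\gamma$. Newtonian maps are represented by everywhere defined maps, and upper gradients by Borel functions.

\subsection{Newtonian maps}
We refer to \cite{BB,S1} for the basic theory. Recall that a curve family has zero $p$-modulus if and only if some Borel function $0\le\rho\in L^p(X)$ has infinite integral over each of its members. We need two further results.

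\begin{theorem}[{\cite[Theorem 1.11]{JJRRS}}]\label{meas}
A function $X\to\R$ with a $p$-integrable upper gradient is measurable and $p$-integrable.
\end{theorem}

Consequently, a map from $X$ to a complete separable metric space is Newtonian as soon as it has a $p$-integrable $p$-weak upper gradient.

\begin{theorem}[Rellich--Kondrachov, {\cite[Theorem 1.15]{S1}}]\label{rellich}
Let $V$ be a proper metric space. A sequence $u_n\in\Nem XV$ that is bounded in $L^p$ and in energy has a subsequence converging in $L^p$ to some $u\in\Nem XV$, and $E(u)\le\liminf E(u_n)$ along this subsequence.
\end{theorem}

\subsection{Locally convex spaces and the diagonal cover}
Let $\pi:Z\to Y$ be the universal cover. By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, the function $t\mapsto d(\sigma(t),\sigma'(t))$ is convex for any two constant speed geodesics $\sigma,\sigma'$ in $Z$. The space $Z$ is proper, and the countable group $\Gamma$ acts on it freely, properly and cocompactly by isometries. We fix $\varepsilon>0$ such that
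\begin{equation}\label{eps}
d(z,az)\ge3\varepsilon\qquad\text{for all $z\in Z$ and $a\in\Gamma\setminus\{1\}$.}
\end{equation}

The \emph{diagonal cover} is $\hY=(Z\times Z)/\Gamma$. It is a proper metric space, and it carries the covering map $\phi[z,z']=(\pi z,\pi z')$ and the function $\ell[z,z']=d(z,z')$. The point $[z,z']$ corresponds to the local geodesic obtained by projecting the geodesic from $z$ to $z'$. A \emph{lift} of $(v,u)$ is a map $F\in\Nem X{\hY}$ with $\phi\circ F=(v,u)$. After changing $F$ on a set of capacity zero, we may assume that this identity holds everywhere.

\begin{theorem}[{\cite[Theorem 1.6 and Subsection 3.2]{S1}}]\label{lifting}
We have $u\in[v]_p$ if and only if $(v,u)$ has a lift. Lifts $F$ correspond to locally geodesic $p$-quasihomotopies $H$ from $v$ to $u$, with $l_H=\ell\circ F$, and they satisfy $g_F\le g_v+g_u$.
\end{theorem}

\section{Lifts along good curves}

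\subsection{Good curves}
Let $\rho:X\to[0,\infty]$ be a Borel function in $L^p(X)$. A curve $\gamma$ is \emph{good} if $\int_\gamma\rho<\infty$. Then $p$-almost every curve is good. Subcurves, reversals and concatenations of good curves are good, so being joined by a good curve is an equivalence relation on $X$.

We call $\rho$ \emph{adapted} to a Newtonian map $w$ if along every good curve $g_w$ is integrable and satisfies the upper gradient inequality for $w$. In that case $w$ is continuous along good curves. Any countable family of maps has an adapted $\rho$, and $\rho$ stays adapted when it is increased.

The next lemma is a form of the main equivalence class property of \cite{JJRRS}.

\begin{lemma}\label{mec}
One equivalence class $X_\rho$ has full measure. For $x_0\in X_\rho$, the function $d_\rho(x)=\inf_\beta\int_\beta\rho$, where $\beta$ ranges over the curves from $x_0$ to $x\in X_\rho$, belongs to $L^p(X)$.
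\end{lemma}
\begin{proof}
Since $X$ is separable, there is a function $X\to[0,1]$ whose nonempty level sets are exactly the classes. It has the upper gradient $\rho/n$ for every $n$. By Theorem \ref{meas} and the Poincar\'e inequality it is constant almost everywhere. This gives $X_\rho$. The function $d_\rho$, extended by zero, is finite and has the upper gradient $\rho$, so Theorem \ref{meas} applies to it as well.
\end{proof}

\begin{lemma}\label{close}
Suppose that $u_n,u\in\Nem XY$, that $\sup_nE(u_n)<\infty$ and that $u_n\to u$ in $L^p$. There is $\rho_0\in L^p(X)$ such that, if $\rho\ge\rho_0$ and $\gamma$ is a nonconstant good curve, then $\max_\gamma d(u_n,u)<\varepsilon$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Choose Borel sets $P_n\supset\{d(u_n,u)>\varepsilon/2\}$ with $\mu(P_n)\to0$. The functions $\psi_n=(1+g_{u_n}+g_u)\chi_{P_n}$ are bounded in $L^p$ and their supports shrink in measure, so they tend weakly to zero. By Mazur's lemma there are convex combinations $\Psi_j$ of $\{\psi_n:n\ge j\}$ with $\|\Psi_j\|_p\le2^{-j}$. Let $\rho_0\ge\sum_j\Psi_j$ be adapted to $u$ and to all $u_n$.

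If $\gamma$ is good, then $\int_\gamma\Psi_j\to0$, and hence $\liminf_n\int_\gamma\psi_n=0$. Suppose that $\max_\gamma d(u_n,u)\ge\varepsilon$. Either $\gamma$ lies in $P_n$, or it has a subcurve, lying in $P_n$ except for one endpoint, along which $d(u_n,u)$ varies between $\varepsilon/2$ and $\varepsilon$. In both cases $\int_\gamma\psi_n\ge\min\{\operatorname{length}(\gamma),\varepsilon/2\}$. This fails for infinitely many $n$.
\end{proof}

\subsection{Equivariant maps}\label{equiv}
Fix $v\in\Nem XY$, a function $\rho$ adapted to $v$, and points $x_0\in X_\rho$ and $z_0\in\pi^{-1}(v(x_0))$. Let $\xi=(x,z)$ be a pair with $\pi z=v(x)$, and let $\eta$ be a good curve from $x$ to $x'$. We set $\xi\cdot\eta=(x',z')$, where $z'$ is the endpoint of the lift of $v\circ\eta$ starting at $z$. Put $\xi_0=(x_0,z_0)$ and
\[
\tX=\{\xi_0\cdot\beta:\beta\text{ a good curve starting at }x_0\}.
\]
A good loop $\gamma$ at $x_0$ determines $h_\gamma\in\Gamma$ by $\xi_0\cdot\gamma=(x_0,h_\gamma z_0)$. We have $h_{\gamma\gamma'}=h_\gamma h_{\gamma'}$, and reversing $\gamma$ inverts $h_\gamma$. So these elements form a subgroup $\Lambda\le\Gamma$, the \emph{holonomy group}. It need not be finitely generated. It acts on $\tX$ by $h(x,z)=(x,hz)$. This action commutes with $\xi\mapsto\xi\cdot\eta$ and is transitive on each fibre of $\tX\to X_\rho$.

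Let $0\le G\in L^p(X)$ be Borel and let $S\subset\Lambda$. A map $f:\tX\to Z$ is \emph{$G$-controlled} if $d(f(\xi),f(\xi\cdot\eta))\le\int_\eta G$ for all $\xi$ and $\eta$. It is \emph{$S$-equivariant} if $f(h\xi)=hf(\xi)$ for all $h\in S$ and $\xi\in\tX$.

\begin{lemma}\label{dict}
\begin{itemize}
\item[(a)] If $f$ is $G$-controlled and $\Lambda$-equivariant, then $w(x)=\pi f(x,z)$ defines a map $w\in[v]_p$ with $g_w\le G$. Moreover, $F(x)=[z,f(x,z)]$ is a lift of $(v,w)$, and
\begin{equation}\label{length}
\ell(F(x))\le d(z_0,f(\xi_0))+\int_\beta(g_v+G)
\end{equation}
for every good curve $\beta$ from $x_0$ to $x$.
\item[(b)] Let $F$ be a lift of $(v,u)$, and suppose that $\rho$ is adapted to $u$ and $F$. Then $F(x)=[z,f(x,z)]$ defines a $g_u$-controlled, $\Lambda$-equivariant map $f$. The lift of $u\circ\eta$ starting at $f(\xi)$ ends at $f(\xi\cdot\eta)$.
\end{itemize}
\end{lemma}
\begin{proof}
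(a) By equivariance $F$ and $w$ are well defined on $X_\rho$. Extend $F$ to $X$ in any way such that the first component of $\phi\circ F$ is $v$. A good curve lies either in $X_\rho$ or in its complement, and the nonconstant curves inside a null set form a family of zero modulus. Hence $g_v+G$ and $G$ are $p$-weak upper gradients of $F$ and $w$, respectively. Both maps are therefore Newtonian, and $w\in[v]_p$ by Theorem \ref{lifting}. Inequality \eqref{length} is the triangle inequality.

(b) Since $\Gamma$ acts freely, $f(x,z)$ is uniquely determined, and $f$ is equivariant. Lift the continuous path $F\circ\eta$ to $Z\times Z$, starting at $(z,f(\xi))$. Its components are lifts of $v\circ\eta$ and $u\circ\eta$, so the second one ends at $f(\xi\cdot\eta)$. Its length is at most $\int_\eta g_u$.
\end{proof}

\subsection{Limits}\label{limits}
Now let $u_n\in[v]_p$ have bounded energy and converge in $L^p$ to $u\in\Nem XY$. Choose lifts $F_n$ of $(v,u_n)$. Take any $\rho\ge\rho_0$ adapted to all these maps, with $\rho_0$ from Lemma \ref{close}. Let $f_n:\tX\to Z$ correspond to $F_n$ as in Lemma \ref{dict}(b). Fix $q\in\pi^{-1}(u(x_0))$. For a good loop $\gamma$ at $x_0$, define $h'_\gamma\in\Gamma$ by requiring that the lift of $u\circ\gamma$ starting at $q$ ends at $h'_\gamma q$.

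\begin{lemma}\label{conj}
Let $\gamma_1,\dots,\gamma_k$ be good loops at $x_0$. For infinitely many $n$ there is $\omega_n\in\Gamma$ with
\[
d(f_n(\xi_0),\omega_nq)<\varepsilon\qquad\text{and}\qquad h_{\gamma_i}=\omega_nh'_{\gamma_i}\omega_n^{-1},\quad i=1,\dots,k.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{close} to a nonconstant good loop that runs through all the $\gamma_i$, and let $n$ be one of the resulting indices. As $d(u_n(x_0),u(x_0))<\varepsilon$, there is $\omega_n$ with $d(f_n(\xi_0),\omega_nq)<\varepsilon$. Consider the lift of $u_n\circ\gamma_i$ from $f_n(\xi_0)$ and the lift of $u\circ\gamma_i$ from $\omega_nq$. By \eqref{eps}, their distance is at each time either less than $\varepsilon$ or greater than $2\varepsilon$. By continuity it stays less than $\varepsilon$. The two lifts end at $h_{\gamma_i}f_n(\xi_0)$ and $\omega_nh'_{\gamma_i}q$. Hence $d(h_{\gamma_i}\omega_nq,\omega_nh'_{\gamma_i}q)<2\varepsilon$, and \eqref{eps} gives the claim.
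\end{proof}

\section{Stability and existence of minimizers}

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{stability}, {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}]
Assume (M), and suppose that there are $u_n\in[v]_p$ with $E(u_n)\le M$ and $L(v,u_n)\ge n^3$. By Theorem \ref{rellich} we may assume that $u_n\to u$ in $L^p$. We use the setting of Subsection \ref{limits}, with
\[
\rho\ge\sum_nn^{-2}(g_v+g_{u_n}).
\]
Applying (M) to an enumeration of $\Lambda$, we find good loops $\gamma_1,\dots,\gamma_k$ with
\begin{equation}\label{finite}
C(\{h_{\gamma_1},\dots,h_{\gamma_k}\})=C(\Lambda).
\end{equation}
Let $I$ be the infinite set of indices given by Lemma \ref{conj}, and fix $m\in I$. For $n\in I$ the element $c_n=\omega_m\omega_n^{-1}$ commutes with every $h_{\gamma_i}$, and hence with $\Lambda$. Therefore $c_nf_n$ is again $\Lambda$-equivariant and $g_{u_n}$-controlled, and by Lemma \ref{dict}(a) it defines a lift of $(v,u_n)$. Since $d(c_nf_n(\xi_0),\omega_mq)<\varepsilon$, inequality \eqref{length} gives
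\[
n^3\le L(v,u_n)\le\mu(X)^{1/p}\big(d(z_0,\omega_mq)+\varepsilon\big)+n^2\|d_\rho\|_p,\qquad n\in I.
\]
By Lemma \ref{mec} this is impossible for large $n$, which proves (ii).

The step from (ii) to (iii) is that of \cite[Corollary 6.1]{S1}. Given $u_n\in[v]_p$ with $E(u_n)\le M$, choose lifts $F_n$ of $(v,u_n)$ with $\|\ell\circ F_n\|_p$ bounded. They are bounded in $L^p(X;\hY)$ and in energy, so a subsequence converges in $L^p$ to some $F\in\Nem X{\hY}$. Then $\phi\circ F=(v,u)$ for some $u\in[v]_p$. Along the subsequence $u_n\to u$, and $E(u)\le M$.
\end{proof}

Condition (M) was used only to obtain \eqref{finite}, and $\rho$ could be increased at will.

\begin{proof}[Proof of Proposition \ref{domain}]
It suffices to show that $\Lambda$ is finitely generated when $\rho$ is large enough.

Cover $Y$ by finitely many balls of radius $\varepsilon/4$, and let $K$ be the nerve of the cover. A partition of unity gives a Lipschitz map $Y\to K$. The nerve of the lifted cover of $Z$ is a $\Gamma$-covering of $K$, and its pullback to $Y$ is $Z$. So the map is injective on $\pi_1$. The complex $K$ is a retract of a closed manifold $N$, namely the double of a smooth regular neighbourhood of $K$ in a Euclidean space. We obtain a Lipschitz map $\iota:Y\to N$ that is injective on $\pi_1$.

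By a theorem of Bethuel and Chiron \cite{BC}, for $p\ge2$ every $W^{1,p}$ map from a Euclidean ball to $N$ has a $W^{1,p}$ lift to the universal cover of $N$. Cover $X$ by finitely many open sets, each bi-Lipschitz to a ball or a half-ball, and lift $\iota\circ v$ on each of them. On a component of an overlap, two lifts differ by a deck transformation that is constant along $p$-almost every curve, and hence quasieverywhere. These transformations define a covering of $X$, with monodromy $\chi:\pi_1(X,x_0)\to\pi_1(N)$.

Take $\rho$ adapted to the local lifts, and so large that nonconstant good curves avoid the exceptional sets of capacity zero. Then, up to a fixed conjugation, $\iota_*h_\gamma=\chi[\gamma]$ for all good loops $\gamma$. Almost every segment in a chart is good, so every element of $\pi_1(X,x_0)$ is represented by a good loop. Thus $\Lambda$ is isomorphic to $\chi(\pi_1(X,x_0))$, which is finitely generated.
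\end{proof}

\begin{remark}
The proof of Theorem \ref{stability}, including the converse in Section 4, uses the curvature assumption only through Theorem \ref{lifting}. By \cite[Theorem 1.2]{S2}, it therefore applies to all compact geodesic targets that are path representable in the sense of that paper, with $L$ defined as the infimum of $\|\ell\circ F\|_p$ over lifts. In this form it contains \cite[Theorem 1.1]{S2}.
\end{remark}

\subsection{Minimizers}
Without (M) the limit of a minimizing sequence may leave the class. We will use convexity to replace it by a map in the class with no more energy. Part (a) of the next lemma is standard; compare \cite{Ru}.

\begin{lemma}\label{convex}
Let $S\subset\Gamma$ be finite and $C=C(S)$.
\begin{itemize}
\item[(a)] The group $C$ is finitely generated. Every nonempty closed convex $C$-invariant subset of $Z$ contains a minimal such set.
\item[(b)] Let $W$ be such a minimal set. If $\psi:Z\to[0,\infty)$ is continuous, convex and invariant under a finite index subgroup of $C$, then $\psi$ is constant on $W$.
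\end{itemize}
\end{lemma}
\begin{proof}
(a) The sets $Z_R=\{z:d(z,sz)\le R\text{ for all }s\in S\}$ are closed, convex and $C$-invariant, and they exhaust $Z$. Let $K$ be compact with $\Gamma K=Z$. If $\omega K$ meets $Z_R$, then the tuple $(\omega^{-1}s\omega)_{s\in S}$ lies in a fixed finite set, by properness. Two elements $\omega$ with the same tuple lie in the same coset $C\omega$. Hence $C$ acts cocompactly on $Z_R$, and it is finitely generated by the \v{S}varc--Milnor lemma. The nonempty closed invariant subsets of $Z_R$ all meet one compact set. So Zorn's lemma applies to the closed convex invariant subsets of any such set.

(b) There are finitely many distinct functions $\psi\circ c$ with $c\in C$. The sum of their squares is convex and $C$-invariant. By minimality, each of its sublevel sets that meets $W$ contains $W$, so the sum is constant on $W$. Each square is convex, and therefore affine along geodesics in $W$. If $w''$ is the midpoint of $w,w'\in W$, then
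\[
\frac{\psi(w)^2+\psi(w')^2}2=\psi(w'')^2\le\Big(\frac{\psi(w)+\psi(w')}2\Big)^2,
\]
which forces $\psi(w)=\psi(w')$.
\end{proof}

\begin{proposition}\label{dominate}
Assume {\rm(VM)}. Let $u_n\in[v]_p$ have bounded energy and converge in $L^p$ to $u\in\Nem XY$. Then there is $u'\in[v]_p$ with $g_{u'}\le g_u$ almost everywhere.
\end{proposition}
\begin{proof}
We use the setting of Subsection \ref{limits}. Let $f(\xi_0\cdot\beta)$ be the endpoint of the lift of $u\circ\beta$ starting at $q$. By Lemma \ref{conj}, $h_\gamma=1$ implies $h'_\gamma=1$, so $f:\tX\to Z$ is well defined. It is $g_u$-controlled, and $f(h_\gamma\xi)=h'_\gamma f(\xi)$.

Enumerate $\Lambda$ as $a_1,a_2,\dots$, and put $S_k=\{a_1,\dots,a_k\}$ and $C_k=C(S_k)$. Choose $k_0$ such that $C_k$ has finite index in $C=C_{k_0}$ for all $k\ge k_0$. By Lemma \ref{conj}, for each $k$ there is $\tau_k\in\Gamma$ such that $\tau_kf$ is $S_k$-equivariant. Replacing $f$ by $\tau_{k_0}f$, we may assume that $f$ is $S_{k_0}$-equivariant. For $k\ge k_0$ and $h\in S_{k_0}$ we then have $\tau_khf(\xi_0)=\tau_kf(h\xi_0)=h\tau_kf(\xi_0)$. Hence $\tau_k\in C$.

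For $k\ge k_0$ let $\mathcal A_k$ be the set of all $g_u$-controlled, $S_k$-equivariant maps $\tX\to Z$. It is invariant under $C_k$. By the convexity of the metric, it is also closed under pointwise geodesic interpolation. Thus
\[
K_k=\{f'(\xi_0):f'\in\mathcal A_k\}
\]
is a convex $C_k$-invariant subset of $Z$, and it contains $\tau_kf(\xi_0)$.

Let $W$ be a minimal closed convex $C$-invariant set, and fix $w\in W$. By Lemma \ref{convex}(b), the function $\dist(\cdot,K_k)$ is constant on $W$. Since $\tau_kw\in W$,
\[
\dist(w,K_k)=\dist(\tau_kw,K_k)\le d(w,f(\xi_0)).
\]
The right hand side does not depend on $k$. So there are $f'_k\in\mathcal A_k$ for which the sequence $f'_k(\xi_0)$ is bounded. As $g_u$ is integrable along good curves, $f'_k(\xi)$ is bounded for every $\xi$. The space $Z$ is proper, so the maps $f'_k$ converge pointwise along any nonprincipal ultrafilter. The limit is $g_u$-controlled and $\Lambda$-equivariant, and Lemma \ref{dict}(a) yields $u'$.
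\end{proof}

\begin{proof}[Proof of Theorem \ref{minimizers}, {\rm(i)}$\Rightarrow${\rm(ii)}]
By Theorem \ref{rellich}, a minimizing sequence in $[v]_p$ has a subsequence converging to some $u$ with $E(u)\le\inf_{[v]_p}E$. The map $u'$ of Proposition \ref{dominate} is a minimizer.
\end{proof}

\section{Classes with infinitely many singularities}

\subsection{The disc}\label{disc}
We identify the plane with $\mathbb C$. Put $r_m=8^{-m}$ and $\Sigma=\{0\}\cup\{2r_m,4r_m:m\ge1\}$. The space $\D_p$ is the closed unit disc with the Euclidean metric and the measure
\[
\mathrm d\mu=\dist(x,\Sigma)^\alpha\ud x,\qquad
\alpha=\begin{cases}0,&p<2,\\ p-1,&p\ge2.\end{cases}
\]
In both cases $\kappa=2+\alpha-p$ is positive. In this section $X=\D_p$, $B(r)=\{|x|<r\}$, and $C$ without an index or argument denotes a constant depending only on $p$.

\begin{lemma}
$\D_p$ is a $p$-Poincar\'e space, and $\Sigma$ has zero $p$-capacity.
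\end{lemma}
\begin{proof}
We check that $\dist(\cdot,\Sigma)^{p-1}$ is an $A_p$ weight. Let $B$ be a disc of radius $r$. If its centre is at distance at least $2r$ from $\Sigma$, the weight is constant on $B$ up to a bounded factor. Otherwise $\dist(\cdot,\Sigma)\le3r$ on $B$. For $t\le r$, the $t$-neighbourhood of $\Sigma$ meets $B$ in a set of area at most $Ct^2\log(2r/t)$. Hence $\int_B\dist(x,\Sigma)^{-1}\ud x\le Cr$, and the $A_p$ condition follows.

If $B$ is centred in $X$ and $r\le2$, then $Q=B\cap X$ is convex and contains a disc of radius comparable to $r$. So $\mu$ is doubling on $X$. Integration along segments shows that a function with upper gradient $g$ differs on $Q$ from its Lebesgue average by at most $Cr\mathcal M(g\chi_Q)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. This operator is bounded on $L^p(\mu)$ by \cite{Mu}, which gives the Poincar\'e inequality.

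Finally, a cutoff function at scale $t$ around a point of $\Sigma$ has energy at most $Ct^\kappa$. So each of the countably many points of $\Sigma$ has zero capacity.
\end{proof}

\subsection{Dipoles}
We use the dipole construction familiar from \cite{BCL}. Let $\chi_0$ be a smooth cutoff function, compactly supported in $\{|x-3|<2\}$ and equal to $1$ on $\{|x-3|\le3/2\}$. Define
\[
\theta(x)=\frac{\chi_0(x)}{2\pi}\operatorname{Arg}\frac{x-2}{x-4}\in\R/\Z,\qquad\theta_m(x)=\theta(x/r_m),
\]
with the principal branch of the argument. The map $\theta_m$ vanishes outside the disc $D_m=\{|x-3r_m|<2r_m\}$. It satisfies $|\nabla\theta_m|\le C/\dist(\cdot,\{2r_m,4r_m\})$, and it has degree one on the circles $|x|=s$ with $2r_m<s<4r_m$.

Fix $o\in Z$, and write $|a|=d(o,ao)$ for $a\in\Gamma$. For $q\in Z$, let $\sigma_{a,q}:\R\to Z$ be the path that follows the geodesic from $q$ to $aq$ on $[0,1]$ and satisfies $\sigma_{a,q}(t+1)=a\sigma_{a,q}(t)$. A sequence $\mathbf h=(h_m)_{m\ge1}$ in $\Gamma$ is \emph{admissible} if $\sum_mr_m^\kappa|h_m|^p<\infty$. For such a sequence define $F_{\mathbf h,q}:X\to\hY$ by
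\[
F_{\mathbf h,q}=[\sigma_{h_m,o}\circ\theta_m,\ \sigma_{h_m,q}\circ\theta_m]\quad\text{on }D_m\setminus\Sigma,
\]
and by $F_{\mathbf h,q}=[o,q]$ elsewhere. The formula does not depend on the real representative of $\theta_m$, and the map is locally Lipschitz off $\Sigma$. Write $\phi\circ F_{\mathbf h,q}=(v_{\mathbf h},v_{\mathbf h,q})$, so that $v_{\mathbf h}=v_{\mathbf h,o}$. The gradient bound for $\theta_m$ gives
\begin{equation}\label{dipole}
E(v_{\mathbf h,q};D_m)\le Cr_m^\kappa\,d(q,h_mq)^p .
\end{equation}
Hence all these maps are Newtonian, and $v_{\mathbf h,q}\in[v_{\mathbf h}]_p$. Taking $q=\omega^{-1}o$, we get
\begin{equation}\label{conjclass}
[v_{\omega\mathbf h\omega^{-1}}]_p=[v_{\mathbf h}]_p\qquad\text{for all }\omega\in\Gamma .
\end{equation}

Let $F$ be any lift of $(v_{\mathbf h},u)$, and let $\rho$ be adapted to $v_{\mathbf h}$, $u$ and $F$. Almost every circle centred at $0$ is good, and so is every compact segment of almost every ray from $0$, if the segment avoids $0$. Outside the discs $D_m$ we can write uniquely $F=[o,f]$, where $f$ takes values in $Z$. Then $\pi f=u$ and $d(o,f)=\ell\circ F$, and $g_u$ is an upper gradient of $f$ along good curves outside the discs. Lifting $F$ along a circle to $Z\times Z$ gives the following property.

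\begin{itemize}
\item[($*$)] Let $2r_m<|x|<4r_m$ and $\operatorname{Re}x<0$, and suppose that the positively oriented circle through $x$ centred at $0$ is good. Then the lift of $u$ along this circle which starts at $f(x)$ ends at $h_mf(x)$.
\end{itemize}

\subsection{A class that is not closed}

\begin{proof}[Proof of Theorem \ref{stability}, concluded]
Suppose that (M) fails for a sequence $(a_k)$. Delete the terms at which the centralizer does not drop. This does not change the remaining centralizers, and so for every $k$ there is $c_k\in C_k$ that does not commute with $a_{k+1}$. For $(\epsilon_i)\in\{0,1\}^{\mathbb N}$ put
\[
\omega_k=c_1^{\epsilon_1}\cdots c_{k-1}^{\epsilon_{k-1}},\qquad b_k=\omega_ka_k\omega_k^{-1}.
\]
If two choices of $(\epsilon_i)$ first differ at $i$, then the corresponding elements $b_{i+1}$ differ. As $\Gamma$ is countable, we can fix a choice for which no single element conjugates the sequence $(a_k)$ to $(b_k)$.

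We have $\omega_na_k\omega_n^{-1}=b_k$ for $n\ge k$. Hence, for all $n$ and $k$,
\[
|\omega_na_k\omega_n^{-1}|\le\lambda_k:=|a_k|+2\sum_{i<k}|c_i| .
\]
Choose $m_1<m_2<\cdots$ with $\sum_kr_{m_k}^\kappa\lambda_k^p<\infty$. Let $\mathbf a$ and $\mathbf b$ have the entries $a_k$ and $b_k$ at the position $m_k$, and the entry $1$ elsewhere. By \eqref{conjclass} the maps $u_n=v_{\omega_n\mathbf a\omega_n^{-1}}$ lie in $[v_{\mathbf a}]_p$. The maps $u_n$ and $v_{\mathbf b}$ agree outside $\bigcup_{k>n}D_{m_k}$. By \eqref{dipole}, their energies on this set are at most $C\sum_{k>n}r_{m_k}^\kappa\lambda_k^p$. So $u_n\to v_{\mathbf b}$ in norm, and in particular the energies are bounded.

Suppose that $(v_{\mathbf a},v_{\mathbf b})$ has a lift. On the left half-disc the associated map $f$ takes values in $\Gamma o$. It is thus constant on almost every half-circle and ray, so $f=\omega o$ almost everywhere there, for some $\omega\in\Gamma$. The lift of $v_{\mathbf b}$ along a circle of radius $s\in(2r_{m_k},4r_{m_k})$ which starts at $\omega o$ ends at $\omega b_ko$. By ($*$) we get $\omega b_k=a_k\omega$ for all $k$, a contradiction. Hence $v_{\mathbf b}\notin[v_{\mathbf a}]_p$, and (iii) fails.
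\end{proof}

\subsection{A class without minimizers}
We need two estimates. The first allows us to exchange the dipoles near the origin. Let $A_j=\{5r_j<|x|<7r_j\}$. This annulus misses all the discs, and it separates the $D_m$ with $m<j$ from those with $m\ge j$.

\begin{lemma}\label{surgery}
Let $u\in[v_{\mathbf h}]_p$ and $j\ge1$. There is $q\in Z$ with the following property. If $\mathbf h'$ is admissible and $h'_m=h_m$ for $m<j$, then
\[
\inf_{[v_{\mathbf h'}]_p}E\le E(u;X\setminus B(5r_j))+CE(u;A_j)+C\sum_{m\ge j}r_m^\kappa\,d(q,h'_mq)^p .
\]
\end{lemma}
\begin{proof}
Let $F$ be a lift of $(v_{\mathbf h},u)$, with $F=[o,f]$ on $A_j$. For almost all $x,y\in A_j$, the distance $d(f(x),f(y))$ is at most the integral of $g_u$ over the circle through $x$ plus its integral over the radial segment of $A_j$ through $y$. The weight is comparable to $r_j^\alpha$ on $A_j$. By H\"older's inequality and Fubini's theorem, some $q=f(y)$ satisfies
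\[
\int_{A_j}d(f,q)^p\ud\mu\le Cr_j^pE(u;A_j).
\]
Let $\chi:X\to[0,1]$ be $1/r_j$-Lipschitz, with $\chi=0$ for $|x|\le\frac{11}2r_j$ and $\chi=1$ for $|x|\ge\frac{13}2r_j$. For $x\in A_j$, let $f'(x)$ be the point with parameter $\chi(x)$ on the geodesic from $q$ to $f(x)$. By convexity, $g_u+d(f,q)/r_j$ is a $p$-weak upper gradient of $f'$. So $f'$ has energy at most $CE(u;A_j)$.

Define $F'$ to be $F$ for $|x|\ge7r_j$, to be $[o,f']$ on $A_j$, and to be $F_{\mathbf h',q}$ for $|x|\le5r_j$. The three formulas match on neighbourhoods of the two boundary circles. Hence $F'$ is a lift of $(v_{\mathbf h'},u')$ for some $u'\in[v_{\mathbf h'}]_p$, and \eqref{dipole} gives the stated bound for $E(u')$.
\end{proof}

The second estimate shows that each fixed map in the class has to pay for the dipoles at very small scales.

\begin{lemma}\label{lower}
If $F$ is a lift of $(v_{\mathbf h},u)$ and $m>j\ge1$, then
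\[
r_m^\kappa|h_m|^p\le CE(u;B(5r_j))+Cr_m^\kappa r_j^{-2-\alpha}\|\ell\circ F\|_p^p .
\]
\end{lemma}
\begin{proof}
Let $\varphi\in(\frac\pi2,\frac{3\pi}2)$, $s\in(\frac52r_m,\frac72r_m)$ and $t\in(4r_j,5r_j)$, and put $z=f(se^{i\varphi})$. We have $|h_m|\le2d(o,z)+d(z,h_mz)$. By ($*$), for almost all $(\varphi,s,t)$,
\[
|h_m|\le2\ell(F(te^{i\varphi}))+2\int_{r_m}^{5r_j}g_u(\tau e^{i\varphi})\ud\tau+\int_{|x|=s}g_u .
\]
Raise this to the power $p$ and average over $(\varphi,s,t)$. The weight equals $|x|^\alpha$ on the left half-disc, so the first term contributes at most $Cr_j^{-2-\alpha}\|\ell\circ F\|_p^p$. Since $\kappa>0$, H\"older's inequality gives
\[
\Big(\int_{r_m}^{5r_j}g_u(\tau e^{i\varphi})\ud\tau\Big)^p\le Cr_m^{-\kappa}\int_{r_m}^{5r_j}g_u(\tau e^{i\varphi})^p\,\tau^{1+\alpha}\ud\tau .
\]
So the second term contributes at most $Cr_m^{-\kappa}E(u;B(5r_j))$. The same bound holds for the third term, because the weight is comparable to $r_m^\alpha$ on the circles in question.
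\end{proof}

We now build a class in which the $k$th dipole costs each fixed map about $\delta_k$, once $k$ is large, although conjugation can make this one dipole almost free.

\begin{proof}[Proof of Theorem \ref{minimizers}, concluded]
Suppose that (VM) fails for a sequence $(a_k)$. Keep only the terms $a_k$ with $[C_{k-1}:C_k]=\infty$. Deleting terms can only enlarge the centralizers. So, after relabelling, $a_{k+1}$ has infinitely many conjugates under $C_k$ for every $k\ge0$. Put $\delta_k=2^{-k^2}$.

\medskip\noindent\emph{Construction.}
We choose inductively integers $0=m_0<m_1<\cdots$ and elements $b_k,\omega_k\in\Gamma$, with $\omega_0=1$ and $b_i=\omega_ka_i\omega_k^{-1}$ for $1\le i\le k$. Suppose that this has been done up to $k\ge0$. Let $\mathbf h^k$ have the entry $b_i$ at the position $m_i$ for $1\le i\le k$, and the entry $1$ elsewhere. Let $e_k$ be the infimum of $E$ on $[v_{\mathbf h^k}]_p$. Choose $u_k$ in this class, and then $j_k>m_k$, so that
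\[
E(u_k)\le e_k+\delta_{k+2},\qquad E(u_k;A_{j_k})\le\delta_{k+2}.
\]
Let $q_k$ be the point given by Lemma \ref{surgery} for $u_k$ and $j_k$. Put
\[
n_k=m_k+\delta_{k+2}^{-1},\qquad a'_{k+1}=\omega_ka_{k+1}\omega_k^{-1}.
\]

The centralizer of $\{b_1,\dots,b_k\}$ is $\omega_kC_k\omega_k^{-1}$, and it is finitely generated by Lemma \ref{convex}. As $c$ ranges over it, the numbers $|ca'_{k+1}c^{-1}|$ are unbounded, by properness. They change by a bounded amount when $c$ is multiplied on the left by a generator. So they meet every sufficiently long interval in $[\,|a'_{k+1}|,\infty)$. Therefore, for every large $m=m_{k+1}$, there is $c_k$ in this centralizer such that $b_{k+1}=c_ka'_{k+1}c_k^{-1}$ satisfies
\begin{equation}\label{c1}
\delta_{k+1}\le r_m^\kappa|b_{k+1}|^p\le2\delta_{k+1}.
\end{equation}
We take $m>\max\{j_k,n_k\}$ so large that in addition
\begin{align}
r_m^\kappa\,d(q_k,a'_{k+1}q_k)^p&\le\delta_{k+2},\label{c2}\\
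r_m^\kappa\,d(o,c_iq_i)^p&\le\delta_{k+1}\qquad\text{for all }i<k,\label{c3}\\
r_m^\kappa\,r_{n_k}^{-2-\alpha}&\le\delta_{k+2}.\label{c4}
\end{align}
Setting $\omega_{k+1}=c_k\omega_k$ completes the step.

Let $\mathbf h$ have the entry $b_k$ at the position $m_k$ for all $k\ge1$, and the entry $1$ elsewhere. It is admissible by \eqref{c1}. Let $e$ be the infimum of $E$ on $[v_{\mathbf h}]_p$.

\medskip\noindent\emph{Upper bound.}
Fix $k$ and let $\mathbf h'=c_k^{-1}\mathbf hc_k$. By \eqref{conjclass} it defines the same class as $\mathbf h$. It agrees with $\mathbf h^k$ at the positions below $m_{k+1}$, and its entry at $m_{k+1}$ is $a'_{k+1}$. For $i\ge k+2$, conditions \eqref{c1} and \eqref{c3} give
\[
r_{m_i}^\kappa\,d(q_k,h'_{m_i}q_k)^p\le r_{m_i}^\kappa\big(|b_i|+2d(o,c_kq_k)\big)^p\le C\delta_i .
\]
Apply Lemma \ref{surgery} to $u_k$, $j_k$ and $\mathbf h'$. Using \eqref{c2} and $\sum_{i\ge k+2}\delta_i\le2\delta_{k+2}$, we obtain
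\begin{equation}\label{upper}
e\le e_k+C\delta_{k+2}.
\end{equation}

\medskip\noindent\emph{Lower bound.}
Let $u\in[v_{\mathbf h}]_p$, and fix a lift $F$ of $(v_{\mathbf h},u)$. The annuli $A_j$ are disjoint. So for every $k$ there is $j$ with $m_k<j\le n_k$ and $E(u;A_j)\le\delta_{k+2}E(u)$. Lemma \ref{surgery}, applied to $u$ and $j$ with $\mathbf h'=\mathbf h^k$, gives
\[
e_k\le E(u;X\setminus B(5r_j))+C\delta_{k+2}E(u).
\]
Lemma \ref{lower} with $m=m_{k+1}$, together with \eqref{c1} and \eqref{c4}, gives
\[
\delta_{k+1}\le CE(u;B(5r_j))+C\delta_{k+2}\|\ell\circ F\|_p^p .
\]
Combining these two inequalities with \eqref{upper}, we find
\[
E(u)\ge e+C^{-1}\delta_{k+1}-C\big(1+E(u)+\|\ell\circ F\|_p^p\big)\delta_{k+2}\qquad\text{for all }k.
\]
Since $\delta_{k+2}/\delta_{k+1}\to0$, it follows that $E(u)>e$. Thus $[v_{\mathbf h}]_p$ contains no minimizer.
\end{proof}

\section{Examples and further discussion}

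\subsection{A square complex}
The mechanism behind our example is Wise's anti-torus \cite{Wi}. The first nine squares below come from a bireversible automaton of lamplighter type. See \cite{GM} for the passage from automata to square complexes, and \cite{BDR,SS} for such automata and their description by power series. Shepherd \cite{Sh} attached cells to a complex containing an anti-torus for a different purpose.

\begin{proof}[Proof of Theorem \ref{examples}(a)]
Let $Y$ have one vertex, horizontal edges $x_0,x_1,x_2,s$ and vertical edges $y_0,y_1,y_2,e$, with indices in $\F_3$. Attach fourteen unit squares according to the relations
\begin{gather*}
y_\lambda x_{\beta+\lambda}=x_\beta y_{\lambda-\beta},\qquad sy_\lambda=y_\lambda s\qquad(\beta,\lambda\in\F_3),\\
ex_1=x_1e,\qquad es=se .
\end{gather*}
Each of the pairs $(\beta,\lambda)$, $(\beta,\lambda-\beta)$, $(\beta+\lambda,\lambda)$ and $(\beta+\lambda,\lambda-\beta)$ determines $\beta$ and $\lambda$. Hence no corner occurs twice, and the link of the vertex is a bipartite graph without multiple edges. By the link condition \cite[II.5.6]{BH}, $Y$ is locally CAT(0).

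Let $Y_1$ be the subcomplex formed by the first twelve squares. The horizontal edges form a locally convex subgraph of $Y_1$. By \cite[II.4.14]{BH} they freely generate a free subgroup of $\Gamma_1=\pi_1(Y_1)$. The group $\Gamma$ is the HNN extension of $\Gamma_1$ in which $e$ centralizes $A=\langle x_1,s\rangle$. By Britton's lemma, for $N\ne0$, an element of $\Gamma_1$ commutes with $e^N$ if and only if it lies in $A$.

For a power series $P=\sum_i\beta_iT^i\in\F_3[[T]]$ write $w_m(P)=x_{\beta_0}\cdots x_{\beta_{m-1}}$. Move $y_0^{-1}$ through this word by means of the relation $y_\lambda^{-1}x_\beta=x_{\beta+\lambda}y_{\lambda-\beta}^{-1}$. The index $\beta_i$ is replaced by $\beta_i-\sum_{l<i}\beta_l$. This multiplies $P$ by
\[
Q=1-\frac T{1-T}=\frac{1+T}{1-T}.
\]
Thus $y_0^{-n}w_m(P)\in w_m(PQ^n)\langle y_0,y_1,y_2\rangle$ for $n\ge0$. Take $P=1/(1-T)$, so that $w_m(P)=x_1^m$. Since $s$ commutes with every $y_\lambda$,
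\[
y_0^{-n}\,x_1^msx_1^{-m}\,y_0^n=w_m(PQ^n)\,s\,w_m(PQ^n)^{-1}.
\]
The right hand side is a reduced word. It lies in $A$ if and only if $w_m(PQ^n)=x_1^m$, that is, if and only if $Q^n\equiv1$ modulo $T^m$. In characteristic three,
\[
Q^{3^k}=\frac{1+T^{3^k}}{1-T^{3^k}}=1+2T^{3^k}+\cdots .
\]
So for $n=3^k$ the condition is $m\le3^k$. Put
\[
a_j=x_1^{3^j}sx_1^{-3^j},\qquad c_k=y_0^{3^k}ey_0^{-3^k}.
\]
We have shown that, for $N\ne0$, the element $c_k^N$ commutes with $a_j$ if and only if $j\le k$. Hence $c_k\in C_k$, and no nontrivial power of $c_k$ lies in $C_{k+1}$. Therefore $[C_k:C_{k+1}]=\infty$ for all $k\ge1$. The last assertion follows from Theorem \ref{minimizers}.
\end{proof}

\subsection{The Leary--Minasyan group}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
Let $R$ be the rotation of $\R^2$ through the angle $\arccos(3/5)$; it has infinite order. Let $\Gamma$ be the HNN extension of $A=\Z^2$ in which the stable letter $t$ acts as $R$ on the index five subgroup $A\cap R^{-1}A$. Leary and Minasyan \cite{LM} showed that this torsion free group acts properly and cocompactly on $\R^2\times\mathcal T$, where $\mathcal T$ is the Bass--Serre tree. On the first factor $A$ acts by translations and $t$ acts by $R$. Let $Y$ be the quotient.

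Let $(a_k)$ be a sequence in $\Gamma$. Suppose that some $\langle a_1,\dots,a_k\rangle$ contains an element that acts hyperbolically on $\mathcal T$. Then $C_k$ preserves its axis, and so acts properly by isometries on $\R^3$. It is therefore virtually abelian of rank at most three, and at most three of the later indices are infinite. Otherwise each $\langle a_1,\dots,a_k\rangle$ fixes a vertex and is abelian. In that case these groups stabilize, by \cite[II.7.5]{BH}. Hence (VM) holds.

Now let $(a_k)$ enumerate $\bigcup_{n\ge0}t^nAt^{-n}$. Each $t^nAt^{-n}$ is abelian and commensurable with $A$, so every $C_k$ contains a finite index subgroup of $A$. If the $C_k$ stabilized, some nonzero $b\in A$ would centralize every $t^nAt^{-n}$. It would fix the unique vertex fixed by that group, so $t^{-n}bt^n\in A$. This means that $R^{-n}b\in\Z^2$ for all $n\ge0$. These are infinitely many lattice points on one circle, which is impossible. Hence (M) fails.
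\end{proof}

\subsection{Riemannian targets}

\begin{proof}[Proof of Proposition \ref{target}]
Let $(a_k)$ be a sequence in $\Gamma$. By Lemma \ref{convex} there are minimal closed convex $C_k$-invariant sets $W_k$ with $W_{k+1}\subset W_k$. The function $\psi_k(z)=d(z,a_kz)^2$ is convex and $C_k$-invariant, so it is constant on $W_k$. Assume that (VM) holds or that the metric is analytic. We claim that there is $k_0$ such that all $\psi_k$ with $k\ge k_0$ are constant on $W=W_{k_0}$.

Under (VM) this follows from Lemma \ref{convex}(b). In the analytic case, recall that a closed convex set is the closure of a totally geodesic submanifold \cite[Section 1]{CG}. Choose $k_0$ so that $\dim W_k$ is constant for $k\ge k_0$, and let $w$ be a relative interior point of $W$. The connected analytic submanifold $\exp_w(T_wW)$ contains $W$, and each $W_k$ with $k\ge k_0$ has nonempty interior in it. As $\psi_k$ is analytic, the claim follows.

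Let $k\ge k_0$, and let $\sigma$ be a geodesic in $W$. The geodesics from $\sigma(t)$ to $a_k\sigma(t)$ have constant energy. By the second variation formula and nonpositive curvature, their variation field is parallel along each of them. Hence the vector field $V_k(z)=\exp_z^{-1}(a_kz)$ is parallel along $\sigma$. The vector fields on $W$, with values in $TZ$, that are parallel along all geodesics of $W$ form a finite dimensional space. The group $C_{k_0}$ acts linearly on this space. Since $\Gamma$ acts freely on $Z$, an element of $C_{k_0}$ commutes with $a_k$ if and only if it fixes $V_k$. So $C_k$ is the pointwise stabilizer in $C_{k_0}$ of the span of $V_{k_0},\dots,V_k$. These spans stabilize, and (M) follows.
\end{proof}

Theorems \ref{stability} and \ref{minimizers} reduce stability and the existence of minimizers to questions about the group $\Gamma$ alone. We have not decided whether the fundamental group of every smooth, not necessarily analytic, closed manifold of nonpositive curvature satisfies (M). By Proposition \ref{target}, for any such target either both properties hold on all domains, or both fail on $\D_p$ for every $p$.

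\end{document}
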